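\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Kr}{\mathcal{K}_\varrho}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}
\title[An elementary counterexample to Godefroy's problem]{An elementary construction of a non-WCG Asplund space with a norming Marku\v{s}evi\v{c} basis}
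\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'c that an Asplund space with a $1$-norming Marku\v{s}evi\v{c} basis need not be weakly compactly generated. Arbitrary enumerations of the countable ordinals take the place of the $\varrho$-function in the original argument. The construction also provides an example of the form $\C(\K)$, which answers a question left open by Russo and Somaglia.
\end{abstract}
\maketitle

\section{Introduction}

Ever since Amir and Lindenstrauss \cite{AL} showed that weakly compactly generated (WCG) Banach spaces have Marku\v{s}evi\v{c} bases (M-bases), such bases have served to classify non-separable spaces. A model result is that the spaces with a shrinking M-basis are exactly the WCG Asplund ones, \cite[Theorem 6.3]{HMVZ}. Godefroy asked whether, among Asplund spaces, `shrinking' can be relaxed to `norming'; see \cite[p.~211]{HMVZ}, \cite[Problem 112]{GMZ}.

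\begin{problem}[G.~Godefroy]\label{Problem}
Does the existence of a norming M-basis force an Asplund space to be WCG?
\end{problem}

The obvious candidate for a counterexample, $\C([0,\omega_1])$, has no norming M-basis, \cite{AP}. The problem was settled by H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'c, and the purpose of this note is to give a simpler proof of their theorem.

\begin{mainth}[{\cite[Theorem A]{HRST}}]\label{ThA}
Some Asplund space admits a $1$-norming M-basis and fails to be WCG.
\end{mainth}

The example in \cite{HRST} is the closed span of the coordinate functions on a compact family $\Kr$ of subsets of $\omega_1$; the account in the survey \cite[Theorem 4.10]{HR} uses the same space. Most of the work concerns $\Kr$. One takes from the theory of walks on ordinals a $\varrho$-function with an additional injectivity property, \cite[Lemma 3.2.2]{T}, and lets $\Kr$ be the closure of the family of its balls. The infinite members of $\Kr$ are then shown to be initial intervals, by a sequential argument in a $\Sigma$-product and a retraction lemma for Valdivia compacta. Lastly, a maximality argument shows that $\Kr$ is scattered.

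We keep the idea of taking the span of the coordinate functions, but dispense with all these steps. The point is that it does no harm if the members of the family differ from initial intervals by finite sets. With this extra room, a suitable family can be defined by a single condition. Below, the power set $\P(\Gamma)$ of a set $\Gamma$ carries the compact topology of $\{0,1\}^\Gamma$, and an \emph{initial interval} is a set $[0,\alpha)$ with $\alpha\leq\omega_1$.

\begin{mainth}\label{ThB}
There is a closed family $\K\subseteq\P(\omega_1)$ such that:
\begin{enumerate}[\upshape(i)]
\item all singletons and all initial intervals belong to $\K$;
\item $A\cap B\in\K$ whenever $A,B\in\K$;
\item each member of $\K$ is the union of an initial interval and a finite set;
\item the finite members of $\K$ are dense in $\K$.
\end{enumerate}
\end{mainth}

The proof uses only that $\omega_1$ is well ordered and that its elements are countable. Clause (iii) is weaker than its counterpart in the auxiliary result \cite[Theorem B]{HRST}, which we neither use nor reprove. Nothing is lost in the applications: our M-basis is an Auerbach basis and a monotone long Schauder basis, the latter without the passage to a subspace made in \cite[\S~4.2]{HRST}.

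There is also a gain. The case of Problem \ref{Problem} for spaces of continuous functions was left open in \cite[Problem 1.1]{RS} and in \cite{HR}. Clause (ii) leads to a negative answer, which we have not found in the literature.

\begin{mainth}\label{ThC}
For $\K$ as in Theorem \ref{ThB}, the space $\C(\K)$ is Asplund, has a $1$-norming M-basis, and is not WCG.
\end{mainth}

After brief preliminaries in Section \ref{S: prelim}, we prove Theorem \ref{ThB} in Section \ref{S: B} and deduce Theorem \ref{ThA} in Section \ref{S: A}. Section \ref{S: C}, which is not needed for Theorem \ref{ThA}, contains the proof of Theorem \ref{ThC}.

\section{Preliminary definitions and results}\label{S: prelim}

Scalars may be real or complex. A biorthogonal system $\{x_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ in a Banach space $\X$ is an \emph{M-basis} if the vectors $x_\gamma$ are linearly dense and the functionals $\p_\gamma$ separate the points of $\X$. It is \emph{$1$-norming} if
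\[
\|x\|=\sup\big\{|\langle\p,x\rangle|\colon \p\in{\rm span}\{\p_\gamma\}_{\gamma\in\Gamma},\ \|\p\|\leq1\big\}\qquad(x\in\X);
\]
this equality makes the separation of points automatic. An M-basis whose vectors and functionals all have norm one is an \emph{Auerbach basis}.

We use the usual description of \emph{Asplund} spaces as those whose separable subspaces have separable duals, \cite[Theorem I.5.7]{DGZ}. A space is \emph{WCG} if it is the closed span of a weakly compact set. The only property of WCG spaces that we need is the following classical one. We include its proof, which is Kaplansky's tightness argument.

\begin{fact}\label{F: tight}
Let $\X$ be WCG and $D\subseteq B_{\X^*}$. Every $\p$ in the $w^*$-closure of $D$ lies in the $w^*$-closure of a countable subset of $D$.
\end{fact}

\begin{proof}
Let $W\subseteq\X$ be weakly compact and linearly dense. For each $n\geq1$, the sets
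\[
\big\{(w_1,\dots,w_n)\in W^n\colon |\langle\p-\psi,w_i\rangle|<1/n\text{ for all }i\leq n\big\}\qquad(\psi\in D)
\]
form an open cover of the compact space $W^n$. Choose a finite $D_n\subseteq D$ that indexes a subcover. Then $\p$ is in the closure of $\bigcup_nD_n$ for the topology of pointwise convergence on $W$, and this topology agrees with the $w^*$-topology on $B_{\X^*}$.
\end{proof}

\section{The proof of Theorem \ref{ThB}}\label{S: B}

Each $\beta<\omega_1$ is countable, so we may fix, in any way, finite sets
\[
\emptyset=S_0(\beta)\subseteq S_1(\beta)\subseteq S_2(\beta)\subseteq\dots\qquad\text{with}\qquad\bigcup_{n<\omega}S_n(\beta)=[0,\beta).
\]

\begin{definition}
Let $\K$ consist of all $A\subseteq\omega_1$ such that, for every $\beta\in A$ and $n<\omega$,
\begin{equation}\label{star}\tag{$*$}
\text{if $A$ has at least $n$ elements greater than $\beta$, then }S_n(\beta)\subseteq A.
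\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{ThB}]
A failure of \eqref{star} is witnessed by finitely many coordinates: $\beta$, $n$ elements of $A$ above $\beta$, and one element of $S_n(\beta)\setminus A$. Hence $\K$ is closed.\smallskip

(i) Singletons satisfy \eqref{star} because $S_0(\beta)=\emptyset$, and initial intervals do because $S_n(\beta)\subseteq[0,\beta)$.\smallskip

(ii) If $\beta\in A\cap B$ has at least $n$ elements of $A\cap B$ above it, then \eqref{star} applies to both $A$ and $B$, so $S_n(\beta)\subseteq A\cap B$.\smallskip

(iii) Given $A\in\K$, let $I$ be the set of those $\beta\in A$ that have infinitely many elements of $A$ above them. For $\beta\in I$, condition \eqref{star} applies with every $n$, so $[0,\beta)\subseteq A$ and therefore $[0,\beta)\subseteq I$. Thus $I$ is an initial interval. If $A\setminus I$ is non-empty, its least element has only finitely many elements of $A$ above it. So $A\setminus I$ is finite.\smallskip

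(iv) We first enlarge an arbitrary finite set $E\subseteq\omega_1$ to a finite member of $\K$, working from the top down. Put $E_0=E$. As long as $|E_n|>n$, let $\beta_n$ be the $(n+1)$-st largest element of $E_n$ and put
\[
E_{n+1}=E_n\cup S_n(\beta_n).
\]
This step only adds ordinals below $\beta_n$; hence, by induction, $\beta_0>\dots>\beta_n$ are the $n+1$ largest elements of the finite set $E_{n+1}$. There is no infinite decreasing sequence of ordinals, so the process stops at some stage $m$, and then $F:=E_m=\{\beta_n\colon n<m\}$. Each $\beta_n$ has exactly $n$ elements of $F$ above it, and $S_k(\beta_n)\subseteq S_n(\beta_n)\subseteq F$ for $k\leq n$. Thus $E\subseteq F\in\K$.

Now, for any $A\in\K$, the finite set $A\cap F$ belongs to $\K$ by (ii) and agrees with $A$ on $E$. Since $E$ was arbitrary, (iv) follows.
\end{proof}

\begin{remark}
Condition \eqref{star} is in the spirit of Schreier's, in that it ties an element of a set to the number of later elements. Cofinal families of finite subsets of $\omega_1$ are also obtained from orderings of the countable ordinals in \cite[Theorem 3.1]{BKP}, for a different purpose and with specially constructed orderings.
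\end{remark}

\section{Theorem \ref{ThA} and other consequences of Theorem \ref{ThB}}\label{S: A}

In this section $\K$ is as in Theorem \ref{ThB}, the labels (i)--(iv) refer to that theorem, and $\F$ is the family of finite members of $\K$.

\subsection{Proof of Theorem \ref{ThA}}
For $\gamma<\omega_1$, let $f_\gamma\in\C(\K)$ be the coordinate function $f_\gamma(A)=1_A(\gamma)$, and for $A\in\K$ let $\delta_A$ be the evaluation at $A$. Put
\[
\X:=\overline{\rm span}\{f_\gamma\}_{\gamma<\omega_1}\subseteq\C(\K)\qquad\text{and}\qquad\mu_\gamma:=\delta_{\{\gamma\}}|_\X.
\]
Theorem \ref{ThA} is contained in the next three claims. The definition of $\X$ and the proof of the first claim follow \cite[\S~4.1]{HRST}.

\begin{claim}\label{C: norming}
The system $\{f_\gamma;\mu_\gamma\}_{\gamma<\omega_1}$ is a $1$-norming Auerbach basis of $\X$.
\end{claim}

\begin{proof}
As $\langle\mu_\gamma,f_\beta\rangle=1_{\{\gamma\}}(\beta)$, the system is biorthogonal. Its vectors and functionals have norm at most one, hence exactly one. For $F\in\F$ we have $\delta_F|_\X=\sum_{\gamma\in F}\mu_\gamma$, since both sides take the value $1_F(\beta)$ at $f_\beta$. These functionals have norm at most one and, by (iv), $\|f\|=\sup_{F\in\F}|\langle\delta_F,f\rangle|$ for every $f\in\X$.
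\end{proof}

\begin{claim}\label{C: Asplund}
The space $\C(\K)$ is Asplund, and hence so is $\X$.
\end{claim}

\begin{proof}
Let $\Y$ be a separable subspace of $\C(\K)$. Polynomials in the functions $f_\gamma$ are dense in $\C(\K)$, by the Stone--Weierstrass theorem. So there is $\alpha<\omega_1$ such that $\Y$ lies in the closure of the polynomials in $\{f_\gamma\}_{\gamma<\alpha}$. For $A\in\K$ we have $A\cap[0,\alpha)\in\K$ by (i) and (ii), and $f(A)=f(A\cap[0,\alpha))$ for all $f\in\Y$. Therefore restriction embeds $\Y$ isometrically in $\C(\K_\alpha)$, where
\[
\K_\alpha:=\{A\in\K\colon A\subseteq[0,\alpha)\}.
\]
By (iii), the compact space $\K_\alpha$ is countable. Thus $\C(\K_\alpha)^*=\ell_1(\K_\alpha)$ is separable, and so is its quotient $\Y^*$.
\end{proof}

\begin{claim}\label{C: not WCG}
Neither $\X$ nor $\C(\K)$ is WCG.
\end{claim}

\begin{proof}
By (i) and (iv), in the dual of either space $\delta_{[0,\omega_1)}$ lies in the $w^*$-closure of $\{\delta_F\colon F\in\F\}$. Given countably many sets $F_j\in\F$, pick $\gamma<\omega_1$ outside their union. Then $\langle\delta_{F_j},f_\gamma\rangle=0$ for all $j$, whereas $\langle\delta_{[0,\omega_1)},f_\gamma\rangle=1$. So the conclusion of Fact \ref{F: tight} fails.
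\end{proof}

This completes the proof of Theorem \ref{ThA}.

\subsection{Further properties of the example}
The two supplements to Theorem \ref{ThA} given in \cite[\S\S~4.2, 4.3]{HRST}, on long Schauder bases and on weak P-points, can be read off directly.

\begin{remark}
For $\alpha<\omega_1$, the formula $(P_\alpha f)(A)=f(A\cap[0,\alpha))$ defines a contraction on $\C(\K)$ that fixes $f_\gamma$ for $\gamma<\alpha$ and annihilates $f_\gamma$ for $\gamma\geq\alpha$. Hence $\|y\|\leq\|y+z\|$ for $y\in\overline{\rm span}\{f_\gamma\}_{\gamma<\alpha}$ and $z\in\overline{\rm span}\{f_\gamma\}_{\gamma\geq\alpha}$. This is the standard criterion, \cite[Theorem 17.8]{Singer}, for $(f_\gamma)_{\gamma<\omega_1}$ to be a monotone long Schauder basis of $\X$.
\end{remark}

\begin{remark}
By (iv), $\K\cap c_0(\omega_1)$ is dense in $\K$, so $\K$ is \emph{semi-Eberlein}. The point $[0,\omega_1)$ is not isolated, again by (iv). All other members of $\K$ are countable by (iii), so no countable set of them accumulates at $[0,\omega_1)$. In other words, $[0,\omega_1)$ is a \emph{weak P-point}, and we recover the answer given in \cite{HRST} to \cite[Question 6.1]{KL}.
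\end{remark}

\section{Intersection-closed compacta and norming M-bases}\label{S: C}

In view of Claims \ref{C: Asplund} and \ref{C: not WCG}, Theorem \ref{ThC} is a consequence of the following result. For adequate families it is proved in \cite[\S~5]{HRST}. We use the same functions, and replace the inclusion--exclusion formula for the functionals by M\"obius inversion in the sense of Rota \cite{Rota}.

\begin{theorem}\label{T: intersections}
Let $\K\subseteq\P(\Gamma)$ be non-empty and closed. Suppose that $A\cap B\in\K$ for all $A,B\in\K$ and that the family $\F$ of finite members of $\K$ is dense in $\K$. Then $\C(\K)$ admits a $1$-norming M-basis.
\end{theorem}

\begin{proof}
For finite $E\subseteq\Gamma$, let $f_E$ be the indicator function of the clopen set $U_E=\{A\in\K\colon E\subseteq A\}$. These real-valued functions separate points, are closed under products, and include $f_\emptyset=1$. By the Stone--Weierstrass theorem they are linearly dense in $\C(\K)$.

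If $f_E\neq0$, then $U_E$ meets $\F$; pick $G\in U_E\cap\F$ of least cardinality. For every $A\in U_E$ we have $A\cap G\in U_E\cap\F$, so minimality gives $G\subseteq A$. Hence $f_E=f_G$, and the smaller family $\{f_G\}_{G\in\F}$ is still linearly dense.

For $G\in\F$, define $\mu_G\in\C(\K)^*$ by recursion on $|G|$:
\[
\mu_G:=\delta_G-\sum_{H\in\F,\ H\subsetneq G}\mu_H.
\]
Fix $E\in\F$. We check by induction on $|G|$ that $\langle\mu_G,f_E\rangle$ is $1$ if $E=G$ and $0$ otherwise. Indeed, $\langle\delta_G,f_E\rangle$ is $1$ if $E\subseteq G$ and $0$ otherwise; by the inductive hypothesis, the value of the sum at $f_E$ is $1$ if $E\subsetneq G$ and $0$ otherwise. Thus $\{f_G;\mu_G\}_{G\in\F}$ is biorthogonal.

Finally, the recursion shows that ${\rm span}\{\mu_H\}_{H\in\F}$ contains $\delta_G$ for each $G\in\F$. As $\F$ is dense in $\K$, this span is $1$-norming.
\end{proof}

\begin{remark}
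Theorem \ref{T: intersections} also applies to the compact space $\Kr$ of \cite{HRST}, which contains $\emptyset$ and is the closure of the family of finite sets $F_n(\alpha)=\{\xi\leq\alpha\colon\varrho(\xi,\alpha)\leq n\}$. Here $\varrho(\alpha,\alpha)=0$ and, for $\xi<\gamma<\alpha$,
\[
\varrho(\xi,\alpha)\leq\max\{\varrho(\xi,\gamma),\varrho(\gamma,\alpha)\},\qquad\varrho(\xi,\gamma)\leq\max\{\varrho(\xi,\alpha),\varrho(\gamma,\alpha)\}.
\]
These inequalities give $F_n(\alpha)\cap[0,\gamma]=F_n(\gamma)$ whenever $\gamma\in F_n(\alpha)$. So $F_n(\alpha)\cap F_m(\beta)$, if non-empty, equals $F_{\min\{n,m\}}(\gamma)$, where $\gamma$ is its largest element. By continuity of the map $(A,B)\mapsto A\cap B$, the family $\Kr$ is closed under finite intersections. Hence $\C(\Kr)$ has a $1$-norming M-basis, which settles a point recorded as unknown in \cite[\S~1]{RS}.
\end{remark}

\end{document}
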